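\documentclass[11pt]{article}

\usepackage{latexsym,amsmath,amssymb}

\def\reals{{\mathbb R}}
\def\eps{{\varepsilon}}
\def\F{{\cal F}}
\def\T{{\cal T}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{On Ray Shooting amid Triangles via Comparisons of Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Ezra and Sharir: for any $\eps>0$, ray shooting
amid $n$ triangles in $\reals^3$ can be done in $O(n^{1/2+\eps})$ time per query, with
$O(n^{3/2+\eps})$ storage and preprocessing.

We apply polynomial partitioning only to the question of which input lines pass above
a query line. For two lines that meet no common cell of the partition, this question is
settled by a constant number of point-versus-line tests in the plane. The theorem
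then follows from one recursion and a standard multi-level structure. The proof needs no
distinction between wide and narrow triangles, no separate structure for rays in the zero
set, no parametric search, and no general position assumption.
\end{abstract}

\section{Introduction}

This paper concerns \emph{ray shooting amid triangles in three dimensions}. The input is
a set $\T$ of $n$ closed triangles in $\reals^3$, which may cross or overlap. A query is a
ray $\rho$. Its answer is the first point of $\rho$ that lies in a triangle of $\T$,
together with such a triangle, or the statement that $\rho$ misses them all.
Ezra and Sharir~\cite{ES} proved that $O(n^{3/2+\eps})$ storage and preprocessing suffice
for a query time of $O(n^{1/2+\eps})$. We give a simpler proof of their theorem.

\paragraph{Background.}
The classical solutions decide whether a line stabs a triangle from its orientations
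relative to the three lines supporting the edges, and devote one level of a multi-level
structure to each of these tests~\cite{CEGSS,Pel}. Each such level searches the
four-dimensional space of lines, which gives query time about $n^{5/8}$ for storage $n^{3/2}$.

Ezra and Sharir work in $\reals^3$ instead, with Guth's polynomial partition~\cite{Guth}
for the edges. In each cell they recurse on the \emph{narrow} triangles, those with an
edge in the cell. Most of their proof goes into two further structures. The first handles
the \emph{wide} triangles, the other ones that meet the cell. It runs a second
recursion on trapezoidal decompositions of the cell boundary, classifies the segments
joining two trapezoids by connected components in a four-dimensional space, and ends with
a storage-query tradeoff for ray shooting amid planes. The second handles rays in the
zero set, by ray shooting amid algebraic arcs and parametric search~\cite{AM}.
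They later extended the result to four dimensions~\cite{ES4}.

Agarwal, Aronov, Ezra, Katz and Sharir~\cite{AAEKS} found another treatment of wide
objects, through a cylindrical algebraic decomposition of a parametric space followed by
semi-algebraic range searching. Their method covers much more, including curved queries and
counting. It retains the division into wide and narrow objects, a separate structure
for the zero set, and parametric search. We know of no earlier proof that avoids
these components.

\paragraph{Our results.}
We return to the classical scheme and speed up the orientation test itself.
Take a polynomial partition for a set of lines, and consider an input line and a query
line whose $xy$-projections cross. If their two points over the crossing lie in one cell,
the pair can be left to the recursion. Otherwise the zero set meets the vertical segment
between the two points, and their order can be read off from their positions relative to
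the sheets of the zero set. These positions change only $O(1)$ times along each line.
So it suffices to know which piece of one projected line crosses which piece of the other,
and this is a question about straight segments in the plane.

Section~\ref{sec:shoot} reduces ray shooting to orientation tests and planar tests, which are
then treated in Sections~\ref{sec:lines} and~\ref{sec:plane}. Like~\cite{ES}, we use the
polynomial partition and an ordinary cylindrical decomposition of $\reals^3$. The only
data structures that we import are planar simplicial partitions and the
Dobkin--Kirkpatrick hierarchy.

Several of the ideas have earlier sources. Cutting lines into pieces of constant level with
respect to a partitioning polynomial, and recursing in the cells, is how Aronov and
Sharir~\cite{AS} eliminate depth cycles; Section~\ref{sec:lines} turns their idea into a
search structure. A cylindrical decomposition of $\reals^3$ for a partition of
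lines also appears in~\cite{AAEKS}, for queries with flat objects. The encoding of a
point and a plane by two lines, in Lemma~\ref{lem:sig}, is a signed version of
a correspondence due to Rudnev~\cite{Rud} and simplified by de Zeeuw~\cite{dZ}.
Lemma~\ref{lem:levels} is the usual multi-level principle. What we add is the
structure for orientation tests, and the observation that it suffices for the theorem.

\section{Ray shooting amid triangles}
\label{sec:shoot}

\paragraph{Preliminaries.}
Our model, the same as in~\cite{ES}, is a real RAM that can extract and manipulate the real
roots of a constant-degree polynomial exactly, in constant time. We use the following four
known results, in which $\kappa\ge2$ is an absolute constant, $D$ is any sufficiently large
constant integer, and $n\ge n_0$ for a threshold $n_0=n_0(D)$. Constants hidden in
$O(\cdot)$ may depend on $D$ and $\eps$.

\begin{description}
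\item[(T1)] \emph{Polynomial partitions}~\cite{AAEZ,Guth}.
For $n$ lines in $\reals^3$ there is a nonzero polynomial $f$ of degree at most $D$,
with zero set $Z(f)$, such that $\reals^3\setminus Z(f)$ has at most $\kappa D^3$
connected components, called \emph{cells}, each met by at most $\kappa n/D^2$ of the lines.
The polynomial and constant-size descriptions of the cells can be computed in $O(n)$
expected time. Any line meets at most $D+1$ cells, which can be found in $O(1)$ time.

\item[(T2)] \emph{Cylindrical algebraic decomposition}~\cite{Col},
\cite[Chapters 5 and 11]{BPR}.
Given a trivariate polynomial $f$ of degree at most $D$, one can compute the following in
$O(1)$ time. The $xy$-plane is partitioned into $O(1)$ \emph{bases}, each a point, a
simple open arc, or a connected open set. For each base $R$, the cylinder $R\times\reals$ is
partitioned into the \emph{graphs} of $m=O(1)$ continuous functions
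$\zeta_1<\cdots<\zeta_m$ on $R$ and the $m+1$ \emph{bands} strictly below, between, and
above them. The graphs and bands are called \emph{strata}. Each stratum is a connected
semi-algebraic set of constant complexity on which $f$ has constant sign
(positive, negative, or zero).

\item[(T3)] \emph{Planar simplicial partitions}~\cite{Mat}.
In $O(n)$ time, $n$ points in the plane can be split into at most $D^2$ classes, each of size
at most $\kappa n/D^2$ and enclosed in a relatively open simplex of dimension at most two,
so that any line \emph{crosses} (meets but does not contain) at most $\kappa D$ of
the simplices.

\item[(T4)] \emph{Shooting inside a convex polyhedron}~\cite{DK}.
Any $m$ closed halfspaces in $\reals^3$ can be preprocessed in $O(m\log 2m)$ time and
storage so that, for a ray starting in the interior of their intersection, a first bounding
plane that it hits, if there is one, can be found in $O(\log 2m)$ time.
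\end{description}

\paragraph{Canonical sets.}
A \emph{test} is a function $\varphi(q,o)$ of a query $q$ and an object $o$, each given by
$O(1)$ reals, that has $O(1)$ possible values and can be evaluated in $O(1)$ time.
We call $\varphi$ \emph{searchable} if, for every $\eps>0$, any list $X$ of $n$ objects
can be preprocessed into a structure of the following kind. It stores a family $\F$ of nonempty
\emph{canonical} subsets of $X$, and, given $q$, it returns pointers to a subfamily $\F(q)$,
such that:
\begin{description}
\item[(a)] The sets of $\F(q)$ cover $X$, possibly with overlaps, and $\varphi(q,\cdot)$
is constant on each of them.
\item[(b)] The \emph{building cost}, defined as the expected preprocessing time, plus the
storage, plus $\sum_{C\in\F}|C|^{3/2}$, is $O(n^{3/2+\eps})$.
\item[(c)] The \emph{query cost}, defined as the query time plus
$\sum_{C\in\F(q)}|C|^{1/2}$, is $O(n^{1/2+\eps})$.
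\end{description}
All bounds other than the preprocessing time are worst-case. The value of
$\varphi(q,\cdot)$ on a returned set is found by evaluating it on one member.

A test that depends only on $o$ is searchable: split $X$ by its value.
If $\varphi$ is searchable then so is $\varphi(\mu(q),\nu(o))$, for any maps $\mu,\nu$
computable in constant time. In proving that a test is searchable we may assume that the
objects are distinct.\footnote{%
  Split the copies of each object into blocks whose sizes are distinct powers of two. At most
  $n/2^j$ objects have a block of size $2^j$. Build the structure on these objects, and then
  replace each by its block. The two costs grow by factors of $O(2^{3j/2})$ and $O(2^{j/2})$,
  respectively, so (b) and (c) still hold. There are only $O(\log n)$ values of $j$.}

\begin{lemma}
\label{lem:levels}
A tuple $(\varphi_1,\ldots,\varphi_t)$ of a constant number of searchable tests is searchable.
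\end{lemma}

\noindent{\bf Proof.}
By induction it suffices to take $t=2$. Build the structure for $\varphi_1$ on $X$, and the
structure for $\varphi_2$ on each of its canonical sets $C$, both with parameter $\eps/2$.
Query the first structure, then the second structure of every set that it returns, and
output the resulting second-level sets. Property (a) is clear. Since $|C|\le n$, the building
and query costs of the second level are
\[
O\Bigl(n^{\eps/2}\sum_{C\in\F}|C|^{3/2}\Bigr)=O(n^{3/2+\eps})
\quad\text{and}\quad
O\Bigl(n^{\eps/2}\sum_{C\in\F(q)}|C|^{1/2}\Bigr)=O(n^{1/2+\eps}),
\]
where $\F$ is the first-level family.
$\Box$

\paragraph{Two basic tests.}
For affine functions $G,H$ of one variable $x$, with slopes $G',H'$, put
\begin{equation}
\label{eq:W}
W(G,H)=G'H(x)-G(x)H' .
\end{equation}
This quantity does not depend on $x$, and it is bilinear and antisymmetric in $G$ and $H$.

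We write a line $\ell$ that is not parallel to the $yz$-plane as
$\ell(x)=(x,\,a_\ell x+b_\ell,\,c_\ell x+d_\ell)$, and identify it with
$(a_\ell,b_\ell,c_\ell,d_\ell)$. For two such lines $\ell,e$, define affine functions
$U,V$ by $\ell(x)-e(x)=(0,U(x),V(x))$, and put
\[
\omega(\ell,e)=W(U,V)=(a_\ell-a_e)(d_\ell-d_e)-(b_\ell-b_e)(c_\ell-c_e).
\]
The \emph{orientation test} is $\sgn\omega(\ell,e)\in\{-1,0,1\}$, with query $\ell$ and
object $e$. The \emph{planar test} is $\sgn h(w)$, where the query $h$ is an affine function
on $\reals^2$ and the object $w$ is a point of $\reals^2$. We prove in
Sections~\ref{sec:lines} and~\ref{sec:plane} that both are searchable
(Propositions~\ref{prop:lines} and~\ref{prop:plane}). First we derive the theorem from
these two facts.

\paragraph{The signature of a ray and a triangle.}
For $\Delta\in\T$, let $\pi_0$ be the plane of $\Delta$, and let $\pi_1,\pi_2,\pi_3$ be the
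planes through its edges that are perpendicular to $\pi_0$. No two of these four planes are
parallel. After a linear change of coordinates, none of the $4n$ planes is parallel to a
coordinate axis, and none of the $6n$ lines $\pi_i\cap\pi_j$ is parallel to a coordinate
plane.\footnote{%
  Take the new coordinates to be $x+ty+t^2z$, for $t=T,2T,3T$. Each of the $O(n)$ requirements
  excludes at most two values of $T$, so a suitable $T>0$ is found in $O(n)$ time.}
Along any query ray, one of $\pm x,\pm y,\pm z$ is strictly increasing. We build six
symmetric copies of the structure, and describe the one for rays along which $x$ increases.

The plane $\pi_i$ is the zero set of a function $g_i=z+\alpha_ix+\beta_iy+\gamma_i$, and
\[
\Delta=\{g_0=0,\ \sigma_1g_1\ge0,\ \sigma_2g_2\ge0,\ \sigma_3g_3\ge0\}
\]
for suitable $\sigma_j\in\{-1,1\}$. Write the ray as $\rho=\{\ell(x)\mid x\ge x_0\}$, let
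$p=\ell(x_0)$ be its origin, and put $G_i(x)=g_i(\ell(x))$. The \emph{signature} of
$(\rho,\Delta)$ consists of $\sigma_1,\sigma_2,\sigma_3$ and the signs of
\[
G_i',\qquad G_i(x_0),\qquad W(G_i,G_j),\qquad\text{for } 0\le i,j\le3 .
\]

\begin{lemma}
\label{lem:sig}
The signature is a searchable test.
\end{lemma}

\noindent{\bf Proof.}
The $\sigma_j$ depend only on $\Delta$. The sign of $G_i'=c_\ell+\alpha_i+a_\ell\beta_i$ is a
planar test, at the point $(\alpha_i,\beta_i)$.

The sign of $G_i(x_0)=g_i(p)$ is an orientation test. Indeed, map $p=(p_x,p_y,p_z)$ to the line
$\hat\ell=(1,\,p_x,\,p_y,\,p_z+p_xp_y)$, and $\pi_i$ to the line
$\hat e=(0,\,\beta_i,\,\alpha_i,\,-\gamma_i-\alpha_i\beta_i)$. Then
\[
\omega(\hat\ell,\hat e)=(p_z+p_xp_y+\gamma_i+\alpha_i\beta_i)-(p_x-\beta_i)(p_y-\alpha_i)=g_i(p).
\]

Finally, $W(G_i,G_i)=0$, so let $i\ne j$ and $e=\pi_i\cap\pi_j$. Since $g_i$ vanishes on $e$,
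we have $g_i=\beta_i(y-a_ex-b_e)+(z-c_ex-d_e)$. Thus $G_i=\beta_iU+V$, and likewise
$G_j=\beta_jU+V$, so
\[
W(G_i,G_j)=(\beta_i-\beta_j)\,\omega(\ell,e).
\]
The first factor depends only on $\Delta$, and the sign of the second is an orientation test.

The signature is therefore determined by a tuple of $O(1)$ searchable tests, and
Lemma~\ref{lem:levels} applies.
$\Box$

\medskip
Say that $\rho$ has an \emph{$i$-hit} on $\Delta$, at the point $\ell(\xi)$, if $G_i$ is
nonconstant and its root $\xi$ satisfies $\xi>x_0$ and $\ell(\xi)\in\Delta$.
(The indices $i\ne0$ take care of rays in the plane of $\Delta$.)

\begin{lemma}
\label{lem:hit}
(i) The signature of $(\rho,\Delta)$ determines whether $p\in\Delta$ and, for each $i$,
whether $\rho$ has an $i$-hit on $\Delta$.
(ii) If $\rho$ meets $\Delta$ and $p\notin\Delta$, then the first point of $\rho\cap\Delta$
is an $i$-hit for some $i$.
\end{lemma}

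\noindent{\bf Proof.}
(i) Whether $\ell(x)\in\Delta$ is decided by the $\sigma_j$ and the signs of
$G_0(x),\ldots,G_3(x)$. For $x=x_0$ these signs are part of the signature. The function $G_i$ is
nonconstant with a root $\xi>x_0$ exactly when $G_i'G_i(x_0)<0$. In that case
(\ref{eq:W}) gives $G_j(\xi)=W(G_i,G_j)/G_i'$, so the signs at $\xi$ are known too.

(ii) Let $\ell(\xi)$ be the first point, so $\xi>x_0$. If no nonconstant $G_i$ vanished at
$\xi$, all four signs would be constant near $\xi$, and $\rho$ would meet $\Delta$ earlier.
$\Box$

\paragraph{The algorithm.}
Build the structure of Lemma~\ref{lem:sig} on $\T$. For each canonical set $C$, each
$i\in\{0,1,2,3\}$, and each $\eta\in\{-1,1\}$, build the structure (T4) on the $|C|$
halfspaces $\{\eta g_i\ge0\}$, one for each triangle of $C$.

\paragraph{Answering a query.}
Retrieve $\F(\rho)$, and compute the common signature of each $C\in\F(\rho)$ from one of its
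members. If some signature says that $p\in\Delta$, report $p$ and that member, and stop.

Otherwise, consider each $C\in\F(\rho)$ and each $i$ for which the signature of $C$ indicates an
$i$-hit. By Lemma~\ref{lem:hit}(i), for \emph{every} $\Delta\in C$ the ray crosses the plane
$\pi_i$ of $\Delta$ at a single point, and this point lies in $\Delta$. Moreover,
$\eta=\sgn g_i(p)$ is nonzero and is the same for all $\Delta\in C$. So $p$ is interior to the
polyhedron stored for $(C,i,\eta)$, and one query in (T4) yields the earliest $i$-hit on a
triangle of $C$, along with that triangle. We report the earliest of all these candidates, or
a miss if there is none.

\paragraph{Analysis.}
Every candidate is a point of $\rho$ on an input triangle. Conversely, suppose that $\rho$
first meets the triangles at a point $u\ne p$ of some $\Delta\in\T$. By
Lemma~\ref{lem:hit}(ii), $u$ is an $i$-hit on $\Delta$ for some $i$. Some $C\in\F(\rho)$ contains
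$\Delta$, and the candidate for $C$ and $i$ comes no later than $u$. Hence the answer is correct.

The polyhedra take $O(\sum_{C\in\F}|C|\log 2|C|)$ time and storage, which is
$O(n^{3/2+\eps})$ by (b). A query spends $O(\sum_{C\in\F(\rho)}\log 2|C|)$ time in them, which
is $O(n^{1/2+\eps})$ by (c). Subject to the two propositions below, we have proved the
theorem of Ezra and Sharir.

\begin{theorem}
\label{thm:main}
For every $\eps>0$, any $n$ triangles in $\reals^3$ can be preprocessed, in
$O(n^{3/2+\eps})$ expected time, into a structure of size $O(n^{3/2+\eps})$ that answers
every ray-shooting query in $O(n^{1/2+\eps})$ worst-case time.
\end{theorem}

\noindent{\bf Remark.}
The preprocessing is randomized, as it is in~\cite{ES}, but it can be made deterministic.
Its only random step is inside (T1). The algorithm of~\cite{AAEZ} draws a
$\delta$-approximation of the lines, for a constant $\delta=\delta(D)$, and partitions this
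constant-size sample by quantifier elimination. The ranges involved form a semi-algebraic family
of constant complexity, so the subsets that they cut from any $N$ lines can be listed in
$N^{O(1)}$ time~\cite{BPR}. Under this condition a constant-size $\delta$-approximation can be
computed deterministically in $O(n)$ time~\cite{CM}.

\subsection{Searching with orientation tests}
\label{sec:lines}

\paragraph{Preliminaries.}
Fix $\eps>0$, and choose a constant $D$ so large that
\begin{equation}
\label{eq:D}
\kappa^{5/2+\eps}D^{-2\eps}\le 1/2 .
\end{equation}
In particular, $\kappa/D^2<1$. Let $L$ be a set of $n\ge n_0$ lines. Compute a polynomial $f$
for $L$ by (T1), and the strata of $f$ by (T2).

There is a constant $k=k(D)\ge1$ such that, for any line $\ell$, input or query, we can compute
in $O(1)$ time \emph{breakpoints} $s_1(\ell)<\cdots<s_k(\ell)$ with the following property.
Removing the points of $\ell$ with these $x$-coordinates leaves $k+1$ open \emph{pieces}, each
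contained in a single stratum. To find them, substitute $\ell(x)$ into the polynomials that
describe the strata, take the real roots of those that do not vanish identically, and add
arbitrary values to reach exactly $k$. The sequence of the $k+1$ strata that contain the pieces is
the \emph{itinerary} of $\ell$.

For a query line $\ell$ and $e\in L$, recall that $\ell(x)-e(x)=(0,U(x),V(x))$.
The \emph{profile} of $(\ell,e)$ consists of the itinerary of $e$ and the signs of
\[
U',\quad V',\quad\text{and}\quad U(s),\ V(s)\quad\text{for }
s=s_1(\ell),\ldots,s_k(\ell),\,s_1(e),\ldots,s_k(e).
\]
Each of these $4k+2$ signs is a planar test. Indeed, $U'$ and $U(s_j(\ell))$ are values at
the point $(a_e,b_e)$ of affine functions determined by $\ell$. For $s=s_j(e)$, the number $U(s)$
is the value of $(x,y)\mapsto a_\ell x+b_\ell-y$ at the point $(s,\,a_es+b_e)$, which is determined
by $e$. The same holds for $V$, with $c,d$ in place of $a,b$. The itinerary of $e$ has $O(1)$
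possible values and does not depend on $\ell$. By Proposition~\ref{prop:plane} and
Lemma~\ref{lem:levels}, the profile is searchable, with constants that depend on $D$ and $\eps$
but not on $f$.

The next lemma is the heart of the proof.

\begin{lemma}
\label{lem:key}
From $\ell$ and the profile of $(\ell,e)$ alone, one can in $O(1)$ time either determine
$\sgn\omega(\ell,e)$, or conclude that $\ell$ and $e$ meet a common cell of
$\reals^3\setminus Z(f)$.
\end{lemma}

\noindent{\bf Proof.}
By (\ref{eq:W}), $\omega(\ell,e)=U'V(s)-U(s)V'$ for every $s$. If $U'=0$, or if $U(s)=0$ at
some breakpoint $s$ of $\ell$ or of $e$, then at some breakpoint one of the two terms vanishes,
and the profile gives the sign of the other.

Otherwise $U$ has a unique root $\xi$, which is not a breakpoint of either line, and
$\omega(\ell,e)=U'V(\xi)$. The points $\ell(\xi)$ and $e(\xi)$ lie on one vertical line, and
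$V(\xi)$ is the difference of their heights. Since $U(s)=U'\cdot(s-\xi)$, the profile tells us
which breakpoints precede $\xi$. It thus identifies, by their indices, the piece $I$ of $\ell$
that contains $\ell(\xi)$ and the piece $J$ of $e$ that contains $e(\xi)$. The two itineraries
then give the strata $A\supseteq I$ and $B\supseteq J$. These strata meet a common vertical line,
so they have the same base $R$.

If $A\ne B$, their order in the cylinder over $R$ gives the sign of $V(\xi)$.
If $A=B$ is a graph, then $V(\xi)=0$.

Suppose finally that $A=B$ is a band. The base $R$ contains the projections of $I$ and $J$.
These have different slopes and share a point interior to both, so $R$ is neither a point nor a
simple arc. Hence $R$ is open, and so is $A$. The nonzero polynomial $f$ cannot vanish on all of
$A$, and its sign on $A$ is constant, so $A$ avoids $Z(f)$. Being connected, $A$ lies in a single
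cell, and both lines meet that cell.
$\Box$

\paragraph{The algorithm.}
If $n<n_0$, the canonical sets are the singletons, and a query returns all of them.
Otherwise we compute $f$, its strata, and the breakpoints and itineraries of the lines of $L$,
and build the structure for the profile on $L$. For each cell $\tau$ we then recurse on the set
$L_\tau$ of the lines that meet $\tau$. The family $\F$ consists of the canonical sets of the
profile structure and those of the recursive structures.

\paragraph{Answering a query.}
Given $\ell$, query the profile structure, and apply Lemma~\ref{lem:key} to the common profile of
each returned set $C$. If the lemma determines the sign, then $\sgn\omega(\ell,\cdot)$ is
constant on $C$, and we output $C$. Otherwise we discard $C$. Then, for each cell $\tau$ that
$\ell$ meets, query the structure of $L_\tau$ with the whole line $\ell$, and output every set
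that it returns.

By induction, the sign is constant on every output set. Each $e\in L$ belongs to a set returned by
the profile structure. If that set was discarded, then $e\in L_\tau$ for some cell $\tau$ that
$\ell$ meets, and the recursive query at $\tau$ covers $e$. This proves property (a).
Lines in $Z(f)$ need no special treatment: they meet no cell, so for them
Lemma~\ref{lem:key} always determines the sign.

\paragraph{Analysis.}
Let $S(n)$ and $Q(n)$ be the largest building and query costs for at most $n$ lines.
Both are $O(1)$ for $n<n_0$. For $n\ge n_0$, since $D+1\le\kappa D$,
\begin{equation}
\label{eq:rec}
\begin{aligned}
S(n)&\le \kappa D^3\,S(\kappa n/D^2)+M n^{3/2+\eps},\\
Q(n)&\le \kappa D\,Q(\kappa n/D^2)+M n^{1/2+\eps},
\end{aligned}
\end{equation}
where $M$ depends only on $D$ and $\eps$. Take $K\ge2M$ large enough that
$S(n)\le Kn^{3/2+\eps}$ and $Q(n)\le Kn^{1/2+\eps}$ for $1\le n<n_0$. These bounds then hold for
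all $n$, by induction. Indeed, the recursive terms in (\ref{eq:rec}) are at most
\[
\kappa^{5/2+\eps}D^{-2\eps}\cdot Kn^{3/2+\eps}
\qquad\text{and}\qquad
\kappa^{3/2+\eps}D^{-2\eps}\cdot Kn^{1/2+\eps},
\]
and by (\ref{eq:D}) each is at most half of the claimed bound. Properties (b) and (c) follow.

\begin{proposition}
\label{prop:lines}
The orientation test is searchable.
\end{proposition}

\subsection{Searching with planar tests}
\label{sec:plane}

It remains to treat the planar test, for which the ordinary partition tree~\cite{Mat} suffices.
Choose $D$ as in (\ref{eq:D}). For fewer than $n_0$ points use singletons. Otherwise apply (T3),
make each class a canonical set, and recurse on each class.

Given an affine function $h$, recurse into the classes whose simplices are crossed by the line
$\{h=0\}$ (into none if $h$ is constant), and output the other classes. A simplex that is not
crossed lies in this line or strictly on one side of it, so $\sgn h$ is constant on every output
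class, and property (a) holds. There are at most $D^2$ subproblems, each of size at most
$\kappa n/D^2$, and a query enters at most $\kappa D$ of them. The nonrecursive building and query
costs are $O(n^{3/2})$ and $O(n^{1/2})$. The two costs therefore satisfy (\ref{eq:rec}), and the
same calculation gives (b) and (c).

\begin{proposition}
\label{prop:plane}
The planar test is searchable.
\end{proposition}

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}

The improvement of Ezra and Sharir over the classical ray-shooting bound can be traced to a single
primitive, the relative orientation of two lines. Once that primitive is searchable, the triangles
never have to be compared with the cells of a partition. By Lemma~\ref{lem:levels}, the same
bounds hold for detecting whether some input object satisfies any fixed Boolean combination of
orientation tests and point-versus-plane tests with the query.

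We have reproved only the main theorem of~\cite{ES}, and not its results on reporting,
approximate counting, or the tradeoff between storage and query time. In particular, the sets
returned in Section~\ref{sec:lines} may overlap, because two lines can meet several common cells.
This is harmless for ray shooting, but reporting and counting would need a further argument.
It would be interesting to know whether a direct treatment of the orientation test can also
improve the tradeoff of~\cite{ES} for other amounts of storage.

\end{document}
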